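\documentclass[fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Factorization of the pair correlations of the superintegrable chiral Potts spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the pair correlation of the $N$ state superintegrable chiral Potts chain, at any separation $R$ and any length, is a linear combination of Pfaffians of one matrix of double sums. The coefficients depend neither on the length nor on the coupling. In the thermodynamic limit the $(N-1)R$ fold integrals anticipated by Fabricius and McCoy therefore factorize. For $N=3$ every pair correlation is a polynomial in two Gauss hypergeometric functions, and we give the nearest neighbor correlation in closed form.
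\end{abstract}

\section{Introduction}

The pair correlations of the Ising model are determinants \cite{ko,mpw}, and for the Ising spin chain this makes them polynomials in the two complete elliptic integrals. These results come from free fermions. Onsager's own solution \cite{ons} rests instead on an algebra which, as von Gehlen and Rittenberg found \cite{vgr}, is also generated by the two parts of
\begin{equation}
H=-\sum_{j=0}^{L-1}\sum_{r=1}^{N-1}\frac{2}{1-\omega^{-r}}
\left(Z_j^rZ_{j+1}^{\dagger r}+\lambda X_j^r\right),\qquad \omega=e^{2\pi i/N}.
\end{equation}
Here $Z|\sigma\rangle=\omega^\sigma|\sigma\rangle$ and $X|\sigma\rangle=|\sigma+1\rangle$ for $\sigma\in\mathbb Z_N$, and the chain is periodic. This is the superintegrable chiral Potts chain, and $N=2$ is the Ising case.

For $N\geq3$ the spectrum \cite{ampt,bax,amp}, the order parameter \cite{bax2,ap} and the matrix elements of a single spin between ground state sectors \cite{bax3,iorgov} are known. The pair correlation $\langle Z_0^rZ_R^{\dagger r}\rangle$ has been studied by series expansions \cite{hh,mo} and on short chains. Fabricius and McCoy \cite{fm} computed it for $N=3$ and $L=3,4,5$. They conjectured that for $R=1$ it is a double sum for every $L$, and they expected an $(N-1)R$ fold integral in general as $L\to\infty$. Their separate conjecture that the correlation at $R=L/2$ is real was proven by Zhu \cite{zhu}.

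We show here that these multiple sums and integrals factorize, as Boos and Korepin found for integrals of the Heisenberg chain \cite{bk}. For all $N$, $R$ and $L$ the correlation is a polynomial in single and double sums. For $N=3$ and $L\to\infty$ the double integrals factorize as well, so the Ising structure survives with hypergeometric functions in place of elliptic integrals. In particular, for $N=3$,
\begin{align}
\lim_{L\to\infty}\langle Z_0Z_1^\dagger\rangle
={}&\frac3{16}\Big(1+\frac i{\sqrt3}\Big)\sum_{\nu=1/3,\,2/3}\big[E_\nu+(1-\lambda^2)K_\nu\big]\nonumber\\
&+\frac18(1-i\sqrt3)\big[1+(1-\lambda^2)K_{1/3}K_{2/3}\big],
\label{nn}
\end{align}
where
\begin{align}
K_\nu&=\frac1{1+\lambda}F\Big(\frac12,1-\nu;1;\frac{4\lambda}{(1+\lambda)^2}\Big),\nonumber\\
E_\nu&=(1+\lambda)F\Big(-\frac12,1-\nu;1;\frac{4\lambda}{(1+\lambda)^2}\Big).
\label{KE}
\end{align}

In sec.~2 we recall the ground state sector. The Pfaffian formula for finite chains is proven in sec.~3 and its thermodynamic limit is found in sec.~4. We derive (\ref{nn}) in sec.~5 and discuss what remains open in sec.~6.

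\section{Ground state sector}

Write $Z_jZ_{j+1}^\dagger=\omega^{n_j}$ and $X_j=\omega^{\bar n_j}$, where $n_j$ and $\bar n_j$ have eigenvalues $0,\dots,N-1$. On the states with $\prod_jX_j=\omega^Q$, $0\le Q<N$, the operators
\begin{equation}
A=\frac1N\sum_jn_j,\qquad B=\frac1N\Big(\sum_j\bar n_j-Q\Big)
\end{equation}
have integer eigenvalues, and $H=2N(A+\lambda B)+\mathrm{const}$. They obey $\ad_A^3B=\ad_AB$ and $\ad_B^3A=\ad_BA$ \cite{vgr}. The only state with $A=0$ is
\begin{equation}
\Omega=N^{-1/2}\sum_\sigma\omega^{-Q\sigma}|\sigma,\dots,\sigma\rangle .
\end{equation}
The ground state sector $V$ is the space generated from $\Omega$ by $A$ and $B$. It is irreducible, because $A$ and $B$ are Hermitian and $\Omega$ is unique. We recall its structure \cite{bax,amp} in the form we need.

Define
\begin{equation}
\Pi(t)=\sum_{n=0}^{N-1}t^n,\qquad [f](z)=\frac1N\sum_{t^N=z}f(t),\qquad P=[t^{-Q}\Pi^L].
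\end{equation}
The polynomial $P$ has degree $m=\lfloor((N-1)L-Q)/N\rfloor$, and its zeros $z_1,\dots,z_m$ are simple and negative. Indeed, the operator $(Nz\partial_z+Q+L)/L$ takes $P/(1-z)^L$ to the same function for $L+1$. The claim follows by induction from Rolle's theorem for $|z|^{(Q+L)/N}P/(1-z)^L$, which vanishes at $-\infty$ exactly when the step increases $m$.

By the classification of the irreducible representations of Onsager's algebra \cite{davies,date}, $V$ is a tensor product of $sl_2$ spins on which, up to constants, $A=-\sum S_j^z$ and $B=-\sum(\cos\theta_jS^z_j+\sin\theta_jS^x_j)$ with distinct $\cos\theta_j$. In the eigenbasis of the $X_j$ we find $\langle\Omega|y^B|\Omega\rangle=N^{1-L}P(y)$. Comparing the two descriptions shows that there are $m$ spins $1/2$, with $z_j=-\cot^2(\theta_j/2)$ and $0<\theta_j<\pi$. Thus
\begin{equation}
A=\sum_{j=1}^m\frac{1-\sigma_j^z}2,\qquad B=\sum_{j=1}^m\frac{1-\hat\sigma_j}2,\qquad
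\hat\sigma_j=c_j\sigma^z_j+s_j\sigma^x_j,
\end{equation}
where $c_j=\cos\theta_j=(z_j+1)/(z_j-1)$ and $s_j=\sin\theta_j$.

The lowest eigenvector of $H$ in $V$ is the product state with
\begin{equation}
\langle\sigma^z_j\rangle=\frac{1+\lambda c_j}{x_j},\qquad
\langle\sigma^x_j\rangle=\frac{\lambda s_j}{x_j},\qquad
x_j=(1+\lambda^2+2\lambda c_j)^{1/2}.
\label{state}
\end{equation}
For $Q=0$ this is the state used in \cite{fm}, where $2c_j$ is called $a_j$, and it is the ground state of the chain for small $\lambda$ \cite{amp}. Unless we say otherwise, correlations refer to the state (\ref{state}).

\section{Correlations for finite $L$}

Fix $1\le r<N$ and $1\le R<L$, and put $d=(N-1)R$. The polynomials
\begin{equation}
P_a=[t^{a-Q}\Pi^{L-R}],\qquad a=0,\dots,d,
\end{equation}
have degree at most $m$. Set $z_0=0$ and expand
\begin{equation}
\frac{P_a(z)}{P(z)}=\sum_{j=0}^m\mu_{aj}\varphi_j(z),\qquad \varphi_j(z)=\frac{z+z_j}{z-z_j}.
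\label{mu}
\end{equation}
Then $\mu_{aj}=P_a(z_j)/(2z_jP'(z_j))$ for $j\geq1$, and $\mu_{a0}$ is the mean of the values of $P_a/P$ at $0$ and $\infty$. Let $\Gamma$ be the antisymmetric matrix with entries, for distinct $i,j\ge1$,
\begin{align}
\Gamma_{0j}&=\frac{1+\lambda c_j}{x_j}-1,\nonumber\\
\Gamma_{ij}&=\frac{(1-c_ic_j)(1+\lambda^2+\lambda c_i+\lambda c_j)-\lambda^2(c_i-c_j)^2}{(c_j-c_i)x_ix_j}-\frac{1-c_ic_j}{c_j-c_i},
\label{Gamma}
\end{align}
and define
\begin{equation}
M_{ab}=\sum_{i,j=0}^m\mu_{ai}\mu_{bj}\Gamma_{ij},\qquad 0\le a,b\le d .
\end{equation}
A set written as a subscript on a matrix denotes the principal submatrix.

\begin{theorem}
There are numbers $\chi_I\in\mathbb Q(\omega)$, indexed by the subsets $I\subset\{0,\dots,d\}$ of even size and depending only on $N$, $r$ and $R$, such that $\chi_\emptyset=1$ and
\begin{equation}
\langle Z_0^rZ_R^{\dagger r}\rangle=\sum_I\chi_I\Pf M_I
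\label{main}
\end{equation}
for all $L>R$, all $Q$ and all real $\lambda$.
\end{theorem}

The proof has three steps. Onsager's algebra first gives an expansion in Pfaffians of $\Gamma$ with unknown coefficients. We then compute a family of matrix elements in two ways, and finally use the comparison to find the coefficients.

\subsection{Pfaffians from Onsager's algebra}

Let $O$ be the compression of $Z_0^rZ_R^{\dagger r}$ to $V$. The first factor changes $\bar n_0$ by $-r$ or $N-r$, and the second changes $\bar n_R$ by $r$ or $r-N$. So $O$ changes $B$ by $0$ or $\pm1$, and
\begin{equation}
[A,O]=0,\qquad \ad_B^3O=\ad_BO .
\label{rel}
\end{equation}
The idea of solving such relations is due to Baxter \cite{bax3}. The relations for a single spin were solved in \cite{iorgov}.

For $i\neq j$ define
\begin{equation}
U_{ij}=\frac{(1-c_ic_j)\sigma_i^z\sigma_j^z+s_is_j(\sigma^x_i\sigma^x_j+\sigma^y_i\sigma^y_j)}{c_j-c_i}.
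\end{equation}
We include the index $0$ by setting $c_0=-1$, $s_0=0$ and $\sigma_0^z=1$, so that $U_{0j}=\sigma_j^z$ and $\hat\sigma_0=-1$. For $S\subset\{0,\dots,m\}$ of even size, each term of $\Pf U_S$ contains each spin once, so no ordering problem arises.

\begin{lemma}
The operators $\Pf U_S$ form a basis of the solutions of (\ref{rel}).
\end{lemma}

\begin{proof}
Each $U_{ij}$ commutes with $A$. Let $\hat U_{ij}$ be its image under the rotations which exchange $\sigma^z_j$ and $\hat\sigma_j$, with $\hat U_{0j}=-\hat\sigma_j$. It commutes with $B$. Substituting $s_j\sigma_j^x=\hat\sigma_j-c_j\sigma^z_j$ gives
\[
U_{ij}=\hat U_{ij}+\sigma^z_i\hat\sigma_j-\hat\sigma_i\sigma_j^z .
\]
A Pfaffian is of first degree in a perturbation of rank two. Hence $\Pf U_S$ is a sum of terms in which all factors commute with $B$ except for at most one $\sigma^z_i$. This proves (\ref{rel}).

Also $\Pf U_S\ne0$. Take the monomial with one $\sigma^z$ if $0\in S$, with $\sigma^+$ on half of the remaining spins and with $\sigma^-$ on the others. Its coefficient is a nonzero multiple of a Cauchy determinant.

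Now $\mathrm{End}\,V$ is the direct sum of the spaces $W_T=\bigotimes_{j\in T}sl_2$ over $T\subset\{1,\dots,m\}$. Each is invariant under $\ad_A$ and $\ad_B$ and contains exactly one of our Pfaffians. It remains to show that the solutions in $W_T$ form a space of dimension at most one.

A solution $\psi\in W_T$ has weight $0$ under $\frac12\ad\sum\sigma_j^z$. For $y_j=-\tan(\theta_j/2)$ and for $y_j=\cot(\theta_j/2)$ we have, respectively,
\[
e^{-y_j\sigma_j^+}\hat\sigma_je^{y_j\sigma_j^+}=\pm\sigma^z_j+s_j\sigma_j^- .
\]
In both cases (\ref{rel}) implies that $\exp(-\ad\sum y_j\sigma^+_j)\psi$ has no component of weight $2$. With $e_j=\tan(\theta_j/2)\ad\sigma_j^+$ this says
\[
\Big(\sum e_j\Big)^2\psi=0,\qquad \Big(\sum z_je_j\Big)^2\psi=0 .
\]
Adjoin a spin $1/2$ at the point $z_0=0$. Then $\psi\otimes{\uparrow}-(\sum e_j\psi)\otimes{\downarrow}$ is a highest weight vector of total spin $1/2$ annihilated by $(\sum z_je_j)^2$.

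For distinct points $z_j$, such vectors form the space of $sl_2$ conformal blocks of level $2$ with a spin $1/2$ at infinity \cite{fsv}. Its dimension is the multiplicity of spin $1/2$ in the level $2$ fusion product of the spins \cite{tuy}. At level $2$ the fusion of spin $1$ with spin $1/2$ is spin $1/2$, so the dimension is one.
\end{proof}

Consider any normalized matrix element $\langle\,\cdot\,\rangle$ between two product states in $V$, and put
\begin{equation}
\Gamma_{ij}=\langle U_{ij}\rangle-\langle\Omega|U_{ij}|\Omega\rangle,\qquad
\langle\Omega|U_{ij}|\Omega\rangle=\frac{z_j+z_i}{z_j-z_i}.
\label{Ggen}
\end{equation}
For the state (\ref{state}) this is (\ref{Gamma}). We have $\langle\Pf U_S\rangle=\Pf\langle U\rangle_S$. Lemma 1 and the expansion of the Pfaffian of a sum then give
\begin{equation}
\langle O\rangle=\sum_S\gamma_S\Pf\Gamma_S,\qquad\gamma_\emptyset=1,
\label{gam}
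\end{equation}
with $\gamma_S$ independent of the two states. We will prove (\ref{main}) for all such matrix elements. The $\gamma_S$ are encoded in the antisymmetric polynomials
\begin{equation}
D_k(\zeta_1,\dots,\zeta_k)=\sum_{|S|=k}\gamma_S\det\big(P(\zeta_a)\varphi_j(\zeta_a)\big)_{1\le a\le k,\ j\in S},
\label{Dk}
\end{equation}
which have degree at most $m$ in each variable.

\subsection{Two evaluations of a matrix element}

Let $k=2\ell$, take nonzero complex numbers $p_i$ and $q_i$, and write $\bar p_i=p_i^N$, $\bar q_i=q_i^N$. We compute $\mathcal Z=\langle\Omega|g'Og|\Omega\rangle$ for
\[
g'=q_1^{NB}p_1^{NA}\cdots p_{\ell-1}^{NA}q_\ell^{NB},\qquad
g=p_\ell^{NA}q_{\ell+1}^{NB}\cdots p_{k-1}^{NA}q_k^{NB}.
\]

\paragraph{First evaluation.}
On the $j$th spin of $V$, after conjugation by $\diag(1,\cot(\theta_j/2))$, the factor $p_i^{NA}$ acts as $\diag(1,\bar p_i)$ and $q_i^{NB}$ acts as $\mathcal L_i(z_j)/(1-z_j)$, where
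\begin{equation}
\mathcal L_i(z)=\begin{pmatrix}\bar q_i-z&-z(1-\bar q_i)\\1-\bar q_i&1-\bar q_iz\end{pmatrix},\qquad
\det\mathcal L_i=\bar q_i(1-z)^2 .
\end{equation}
Let $(\beta_1,z\beta_2)$ be the first row of $\mathcal L_1\diag(1,\bar p_1)\cdots\mathcal L_\ell$. Let $(\alpha_1,\alpha_2)^T$ be the first column of $\diag(1,\bar p_\ell)\mathcal L_{\ell+1}\cdots\mathcal L_k$. The polynomials $\alpha_1,\beta_1$ have degree $\ell$, and $\alpha_2,\beta_2$ have lower degree. Put
\begin{equation}
\mathcal A(z)=\beta_1\alpha_1+z\beta_2\alpha_2=\prod_{a=1}^k(\zeta_a-z),
\end{equation}
and assume that the $\zeta_a$ are distinct and nonzero. Since $P(1)=N^{L-1}$, we have $\langle\Omega|g'g|\Omega\rangle=N^{-k(L-1)}\prod_aP(\zeta_a)$.

With $\mathcal S=1-2z\alpha_2\beta_2/\mathcal A$ and all functions evaluated at $z_j$, the normalized matrix elements of the $j$th spin are
\[
\langle\sigma_j^z\rangle=\mathcal S,\qquad
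\langle\sigma_j^+\rangle=\cot\frac{\theta_j}2\,\frac{\beta_1\alpha_2}{\mathcal A},\qquad
\langle\sigma_j^-\rangle=-\cot\frac{\theta_j}2\,\frac{\beta_2\alpha_1}{\mathcal A}.
\]
Write $\alpha[z,z']=\alpha_1(z)\alpha_2(z')-\alpha_2(z)\alpha_1(z')$, and likewise for $\beta$. Substitution in (\ref{Ggen}) gives $\Gamma_{ij}=\Gamma(z_i,z_j)$ for $0\le i,j\le m$, where
\[
\Gamma(z,z')=\mathcal S(z')-\mathcal S(z)-\frac{4zz'\,\alpha[z,z']\,\beta[z,z']}{(z'-z)\mathcal A(z)\mathcal A(z')}.
\]
As a function of $z$ this has only simple poles at the $\zeta_a$, and $\Gamma(\infty,z')=-\Gamma(0,z')$. It is therefore a combination of the functions $(\zeta_a+z)/(\zeta_a-z)$. Taking residues in both variables,
\begin{equation}
\Gamma_{ij}=\sum_{a,b}\rho_{ab}\varphi_i(\zeta_a)\varphi_j(\zeta_b),\qquad
\rho_{ab}=-\frac{\alpha[\zeta_a,\zeta_b]\,\beta[\zeta_a,\zeta_b]}{(\zeta_b-\zeta_a)\mathcal A'(\zeta_a)\mathcal A'(\zeta_b)},
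\end{equation}
with $\rho_{aa}=0$. We insert this in (\ref{gam}) and use the minor summation formula $\Pf(C\rho C^T)=\sum_Y\Pf\rho_Y\det C_Y$, where $C_Y$ consists of the columns in $Y$. The result is
\begin{equation}
N^{k(L-1)}\mathcal Z=\sum_{Y\subset\{1,\dots,k\},\ |Y|\ \mathrm{even}}\Pf\rho_Y\;D_{|Y|}(\zeta_Y)\prod_{a\notin Y}P(\zeta_a).
\label{first}
\end{equation}
By continuity this also holds when some $\zeta_a$ is a zero of $P$.

\begin{lemma}
Near any point $(\zeta_1,\dots,\zeta_k)$ with distinct nonzero entries, the $p_i$ and $q_i$ can be chosen as holomorphic functions of the $\zeta_a$ with $\Pf\rho\neq0$.
\end{lemma}

\begin{proof}
Number the entries so that only $\zeta_\ell$ may equal $1$. If $\bar p_i=0$ for all $i\neq\ell$, then
\[
\mathcal A=\big\{(\bar q_\ell-z)(\bar q_{\ell+1}-z)-z\bar p_\ell(1-\bar q_\ell)(1-\bar q_{\ell+1})\big\}\prod_{i\neq\ell,\ell+1}(\bar q_i-z).
\]
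For a fixed generic $\bar q_{\ell+1}$ we can solve for $\bar p_\ell$ and the other $\bar q_i$, and they are local coordinates equivalent to the $\zeta_a$. By the implicit function theorem this persists when the remaining $\bar p_i$ are given small nonzero values. We then have $\bar q_i\ne0,1$ and $\bar p_i\neq0$ for all $i$, and $\bar p_i\neq1$ for $i\neq\ell$.

The determinant of $\mathcal L_i$ shows that a common zero of $\alpha_1$ and $\alpha_2$ can only be $z=1$. But $\alpha_1(1)=\pm\prod_{i>\ell}(1-\bar q_i)\prod_{i>\ell}(1-\bar p_i)\neq0$. So $\alpha_1,\alpha_2$ are coprime, and in the same way so are $\beta_1,\beta_2$.

Okada's identity \cite[Theorem 4.7]{okada} states that
\[
\Pf\frac{\alpha[\zeta_a,\zeta_b]\,\beta[\zeta_a,\zeta_b]}{\zeta_b-\zeta_a}
=\frac{\det V_\alpha\,\det V_\beta}{\prod_{a<b}(\zeta_b-\zeta_a)},
\]
where row $a$ of $V_\alpha$ lists the values at $\zeta_a$ of $z^i\alpha_1$ and then of $z^i\alpha_2$, for $0\le i<\ell$. These $k$ polynomials have degree less than $k$ and are independent by coprimality. Hence $\det V_\alpha\neq0$, and likewise $\det V_\beta\ne0$.
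\end{proof}

\paragraph{Second evaluation.}
Inserting spin configurations between the factors turns $\mathcal Z$ into a partition function on rows $\sigma^{(0)},\dots,\sigma^{(k)}$, of which the first and last are uniform. Put $u_i=\omega^{\sigma^{(i)}-\sigma^{(i-1)}}$. The weights are as follows.
\begin{itemize}
\item The factor $q_i^{NB}$ gives $q_i^{-Q}$ and a weight $\Pi(q_iu_i)/N$ at each site.
\item The factor $p_i^{NA}$ gives $p_i^{n_j}$ on each bond of row $i$.
\item The operator $O$ replaces $p_\ell$ by $\omega^rp_\ell$ on $R$ bonds.
\item The two boundary states give $\prod_iu_i^{-Q}$.
\end{itemize}
Let $v_i$ be the shift operator with $v_iu_i=\omega u_iv_i$, so that $v_i^{-1}v_{i+1}$ raises $\sigma^{(i)}$. The transfer matrix along the chain acts on $(\mathbb C^N)^{\otimes k}$ and is
\[
\mathsf T=\prod_{i=1}^k\Pi(q_iu_i)\prod_{i=1}^{k-1}\Pi(p_iv_i^{-1}v_{i+1}).
\]
If $\mathsf T_r$ denotes $\mathsf T$ with $p_\ell$ replaced by $\omega^rp_\ell$, then
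\begin{equation}
\mathcal Z=N^{-kL}\Tr\Big(\mathsf T_r^R\,\mathsf T^{L-R}\prod_i(q_iu_i)^{-Q}\Big).
\label{trace}
\end{equation}

To diagonalize $\mathsf T$, let $\mathsf A(t)$ be the $(1,1)$ entry of $\mathsf L_1\diag(1,p_1)\mathsf L_2\cdots\mathsf L_k$, where
\[
\mathsf L_i(t)=\begin{pmatrix}q_iu_i-t&-tv_i^{-1}(1-q_iu_i)\\ v_i(1-q_iu_i)&1-tq_iu_i\end{pmatrix}.
\]
Up to $t\to1/t$, a scalar factor and a diagonal gauge, these are Bazhanov--Stroganov $L$ operators \cite{bs,gips}. We use two of their standard properties.

First, the operators $\mathsf A(t)$ commute for different $t$. Second, call $\prod_{b=0}^{N-1}\mathsf C(\omega^bt)$ the average of an entry $\mathsf C(t)$. Then the averaged entries of a product of $L$ operators form the product of the averaged matrices \cite[Proposition 1.5]{tarasov}. The average of $\mathsf L_i(t)$ is $\mathcal L_i(t^N)$, so
\begin{equation}
\prod_{b=0}^{N-1}\mathsf A(\omega^bt)=\mathcal A(t^N).
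\label{avg}
\end{equation}

The polynomial $\mathsf A(t)$ is monic of degree $k$. By (\ref{avg}) each of its eigenvalues is $A_\tau(t)=\prod_a(\tau_a-t)$ for some $\tau$ with $\tau_a^N=\zeta_a$. Define
\[
\pi_\tau=\prod_{a=1}^k\prod_{b=1}^{N-1}\frac{\mathsf A(\omega^b\tau_a)}{A_\tau(\omega^b\tau_a)} .
\]
Equation (\ref{avg}) gives $\mathsf A(\tau_a)\pi_\tau=0$ for all $a$, so $\mathsf A(t)\pi_\tau=A_\tau(t)\pi_\tau$ by interpolation. Also $\pi_\tau$ is invertible on the generalized eigenspace of $A_\tau$. Thus $\mathsf A(t)$ is diagonalizable with spectral projectors $\pi_\tau$, which are holomorphic while the $\zeta_a$ are distinct and nonzero.

We have $\mathsf A(0)=\prod q_iu_i$. Since $\mathsf L_i(1)=-(1,-v_i)^T(1,v_i^{-1})(1-q_iu_i)$, we also have
\[
\mathsf A(1)=\prod_i(1-p_iv_i^{-1}v_{i+1})\prod_i(1-q_iu_i).
\]
Hence $\mathsf T\mathsf A(1)=\mathcal A(1)$ and $\mathsf T=\prod_{b=1}^{N-1}\mathsf A(\omega^b)$, with eigenvalues $\Lambda_\tau=\prod_a\Pi(\tau_a)$. Now (\ref{trace}) becomes
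\begin{equation}
N^{k(L-1)}\mathcal Z=N^{-k}\sum_\tau\Tr(\mathsf T_r^R\pi_\tau)\prod_a\tau_a^{-Q}\Pi(\tau_a)^{L-R}.
\label{second}
\end{equation}

\subsection{The coefficients}

Let $\iota f=[t^{-Q}f\,\Pi^{L-R}]$, so that $\iota t^a=P_a$ and $\iota\Pi^R=P$. On functions of several variables $\iota$ acts in each variable. If $\iota f=0$ for a Laurent polynomial $f$, then $f/(1-t)^{L-R}$ has no pole at $t=1$, because the other terms of the average are regular there. So $\iota$ is injective on any fixed finite dimensional space of Laurent polynomials once $L$ is large.

We prove by induction on the even number $k$ that
\begin{equation}
D_k=\iota\chi_k\qquad\text{for all }L>R\text{ and all }Q,
\label{claim}
\end{equation}
where $\chi_k(\tau_1,\dots,\tau_k)$ is an antisymmetric polynomial of degree at most $d$ in each variable, independent of $L$ and $Q$. We start from $\chi_0=1$.

On a family given by Lemma 2, define the holomorphic function $\chi_k$ by
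\begin{equation}
\Tr(\mathsf T_r^R\pi_\tau)=\sum_{|Y|\ \mathrm{even}}\Pf\rho_Y\;\chi_{|Y|}(\tau_Y)\prod_{a\notin Y}\Pi(\tau_a)^R .
\label{rec}
\end{equation}
Comparing (\ref{first}) with (\ref{second}) and using the induction hypothesis gives (\ref{claim}) locally.

For generic $\zeta$ the $N^k$ numbers $\Lambda_\tau$ are distinct and nonzero. Then (\ref{claim}) for $Q=0$ and $N^k$ consecutive lengths is a Vandermonde system which determines $\chi_k$. So the local definitions agree and give one antisymmetric rational function of $\tau$. It is regular wherever the $\zeta_a$ are distinct and nonzero.

\paragraph{No poles at $\zeta_1=\zeta_2$.}
Put $\tau_1=\omega^a\xi_1$ and $\tau_2=\omega^b\xi_2$, keep the other $\tau$'s generic, and call the values of $\chi_k$ and $\Lambda_\tau$ respectively $f_{ab}$ and $\Lambda_{ab}$. At a generic point of $\xi_1=\xi_2$ the only coincidences among the $\Lambda_\tau$ are $\Lambda_{ab}=\Lambda_{ba}$. For $a\ne b$ their difference has a simple zero, since $\Pi(t)=(1-t^N)/(1-t)$.

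The polynomial $D_k$ is regular for every $L$. A polynomial in the shift $L\to L+1$, with holomorphic coefficients, isolates each group of coinciding $\Lambda_\tau$. Hence $f_{ab}\Lambda_{ab}^n+f_{ba}\Lambda_{ba}^n$ is regular for all $n\geq1$. It follows that $f_{aa}$ is regular, and that $f_{ab}$ and $f_{ba}$ have at most simple poles, with opposite residues.

On the other hand, antisymmetry gives $f_{ba}(\xi_1,\xi_2)=-f_{ab}(\xi_2,\xi_1)$, so the residues are equal. They therefore vanish, and $\chi_k$ is a Laurent polynomial.

\paragraph{The degrees.}
Let $e$ and $e'$ be the lowest and highest powers of $\tau_1$ in $\chi_k$, and take $L$ large. If $Q\equiv e\pmod N$, the injectivity of $\iota$ in the other variables shows that $\zeta_1^{(e-Q)/N}$ occurs in $D_k$. So $e\ge0$.

If instead $Q\equiv e'+(N-1)(L-R)\pmod N$, the same argument for the highest power gives
\[
e'-Q+(N-1)(L-R)\le Nm\le(N-1)L-Q .
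\]
So $e'\le d$, and the induction is complete.

\medskip
Now write $\chi_k=\sum_{|I|=k}\chi_I\det(\tau_b^a)_{a\in I,\,1\le b\le k}$. The polynomials $P\varphi_j$ are linearly independent, so (\ref{mu}), (\ref{Dk}) and (\ref{claim}) give
\[
\gamma_S=\sum_{|I|=|S|}\chi_I\det(\mu_{aj})_{a\in I,\,j\in S}.
\]
Inserting this in (\ref{gam}) and using the minor summation formula gives (\ref{main}).

Finally, the recursion (\ref{rec}) is defined over $\mathbb Q(\omega)$ and has a unique solution. Every automorphism of $\mathbb C$ which fixes $\omega$ therefore fixes the $\chi_I$, so $\chi_I\in\mathbb Q(\omega)$. This proves Theorem 1. \qed

\section{Correlations for $L\to\infty$}

Let $\lambda>0$ and $\lambda\ne1$. For $\nu=1/N,\dots,(N-1)/N$ consider the probability measures on $[-1,1]$
\begin{equation}
dw_\nu(c)=\frac{\sin\pi\nu}{\pi}(1+c)^{\nu-1}(1-c)^{-\nu}dc .
\end{equation}
Put $x=(1+\lambda^2+2\lambda c)^{1/2}$, and let $x'$ be the same function of $c'$. By Euler's integral the functions (\ref{KE}) are $K_\nu=\int dw_\nu/x$ and $E_\nu=\int x\,dw_\nu$. We also need
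\begin{equation}
\kappa(c,c')=\frac{\lambda(x'-x)}{xx'(x+x')},\qquad
J_{\nu\nu'}=\iint c\,\kappa(c,c')\,dw_\nu(c)\,dw_{\nu'}(c').
\end{equation}

\begin{theorem}
For all $N$, $r$ and $R$ the limit of $\langle Z_0^rZ_R^{\dagger r}\rangle$ as $L\to\infty$ exists and is independent of $Q$. It is a polynomial over $\mathbb Q(\omega,\lambda)$ in the $K_\nu$, the $E_\nu$, and those $J_{\nu\nu'}$ with $\nu<\nu'$ and $\nu+\nu'\neq1$. Its degree is at most $(N-1)R$, where $J_{\nu\nu'}$ counts as degree two.

For $N=3$ no $J_{\nu\nu'}$ occurs. The limit is then a polynomial of degree at most $2R$ in $K_{1/3}$ and $E_{1/3}$ alone, with coefficients in $\mathbb Q(\omega,\lambda,\eta^{1/3})$, where $\eta=|1-\lambda|/(1+\lambda)$.
\end{theorem}

Since the $\chi_I$ do not depend on $L$, it is enough to find the limit of $M_{ab}$.

\subsection{Limit of the sums}

Off the negative $z$ axis the principal root $t=z^{1/N}$ is the root closest to $1$, and it dominates the averages. Hence, uniformly on compact sets,
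\[
\frac{P_a(z)}{P(z)}\to h_a(z)=\frac{t^a(1-t)^R}{(1-z)^R}.
\]
For $n<N$ the coefficient of $t^n$ in the palindromic polynomial $\Pi^L$ is $\binom{L+n-1}{n}$. So the values of $P_a/P$ at $0$ and $\infty$ also converge, to $h_a(0)=\delta_{a0}$ and $h_a(\infty)=\delta_{ad}$. In particular $\mu_{a0}\to(\delta_{a0}+\delta_{ad})/2$.

Let $f$ be analytic near $[-1,1]$, and integrate around this interval in the variable $c=(z+1)/(z-1)$. Then
\[
\sum_{j=1}^m\mu_{aj}f(c_j)=\oint\frac{P_a}{P}\,f\,\frac{dz}{4\pi iz}-\frac{P_a(0)}{2P(0)}f(-1)+\frac12\frac{P_a}{P}(\infty)f(1).
\]
Let $L\to\infty$ and shrink the contour onto the interval. The contributions of the end points cancel the last two terms, and the sum tends to $\int f\,d\mu_a$ with
\begin{equation}
d\mu_a=\frac1{2\pi}\,\mathrm{Im}\,h_a(-y+i0)\frac{dy}y,\qquad y=\frac{1+c}{1-c}.
\label{dmu}
\end{equation}
The convergence is uniform for $f$ bounded on the contour, so it also applies to functions of two variables. Expanding $t^a(1-t)^R$ shows that $d\mu_a$ is a sum of the $dw_\nu$ multiplied by polynomials in $c$ with rational coefficients.

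Because $x'^2-x^2=2\lambda(c'-c)$, we have
\begin{equation}
(c'-c)\kappa=\frac12\Big(\frac x{x'}+\frac{x'}x\Big)-1 .
\label{kap}
\end{equation}
For $i,j\geq1$ the entry $\Gamma_{ij}$ of (\ref{Gamma}) is therefore the value at $(c_i,c_j)$ of
\begin{equation}
G(c,c')=(1-cc')\kappa-\lambda^2\frac{c'-c}{xx'} .
\end{equation}
This function is analytic near $[-1,1]^2$, so $M_{ab}$ converges.

\subsection{Reduction of the integrals}

By Gauss's contiguous relations, the integral against $dw_\nu$ of a polynomial times an odd power of $x$ lies in $\mathbb Q(\lambda)K_\nu+\mathbb Q(\lambda)E_\nu$. Call an integral \emph{factorized} if it is a polynomial of degree at most two in the $K_\nu$ and $E_\nu$ over $\mathbb Q(\lambda)$.

It remains to treat $\iint F(c,c')\kappa\,dw_\nu dw_{\nu'}$, where $F$ is a polynomial divisible by $1-cc'$. By (\ref{kap}), this integral depends only on $F(c,c)$ up to factorized terms.

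For a polynomial $f$ put
\[
\xi=(1-c^2)f,\qquad \delta_\nu=(1-c^2)\frac{df}{dc}+(2\nu-1-c)f .
\]
Apply the vector field $\xi(c)\partial_c+\xi(c')\partial_{c'}$ to $\kappa$, using (\ref{kap}), and integrate by parts. There are no boundary terms, and we obtain
\begin{align}
&\iint\Big(\delta_\nu(c)+\delta_{\nu'}(c')-\frac{\xi(c')-\xi(c)}{c'-c}\Big)\kappa\,dw_\nu dw_{\nu'}\nonumber\\
&\qquad=\iint\frac{\lambda^2}{xx'}\Big(\frac{\xi(c)}{x^2}-\frac{\xi(c')}{x'^2}\Big)dw_\nu dw_{\nu'} .
\label{ibp}
\end{align}
The right side is factorized. On the diagonal $c'=c$ the bracket on the left equals
\begin{equation}
(1-c^2)\frac{df}{dc}+2(\nu+\nu'-1)f .
\label{diag}
\end{equation}
There are three cases.
\begin{enumerate}
\item If $\nu+\nu'=1$, the polynomials (\ref{diag}) include every multiple of $1-c^2$. As $F(c,c)$ is such a multiple, our integral is factorized.
\item If $\nu=\nu'$, we may replace $F$ by $(F(c,c)+F(c',c'))/2$. This integrates to zero because $\kappa$ is antisymmetric, so the integral is again factorized.
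\item Otherwise the polynomials (\ref{diag}) include one of degree $0$ and one of each degree at least $2$. Up to factorized terms the integral is then a rational multiple of $J_{\nu\nu'}$. Exchanging the variables arranges $\nu<\nu'$.
\end{enumerate}

Thus each $\lim M_{ab}$ has degree at most two. Now change the basis $t^0,\dots,t^d$ to one which contains $\Pi^R$. Since $\iota\Pi^R=P$, the corresponding row of $M$ involves only the $\Gamma_{0j}$ and has degree one. Every Pfaffian therefore has degree at most $d$.

For $N=3$ the third case does not arise. Euler's transformation and the contiguous relation
\[
F(-\tfrac12,b;1;y)=\big(2y(1-y)\partial_y+1-2by\big)F(\tfrac12,b;1;y)
\]
give
\begin{equation}
K_{1-\nu}=\eta^{1-2\nu}K_\nu,\qquad
\frac{E_{1-\nu}}{K_{1-\nu}}=\frac{E_\nu}{K_\nu}+4\lambda(1-2\nu).
\label{euler}
\end{equation}
These eliminate $K_{2/3}$ and $E_{2/3}$, which completes the proof of Theorem 2. \qed

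\section{Nearest neighbor correlation for $N=3$}

\subsection{Finite $L$}

For $N=3$ and $r=R=1$ there are three unknown coefficients. We find them from the state with all $\sigma_j^z=-1$, to which (\ref{main}) also applies. In this state $\Gamma_{0j}=-2$ and all $\Gamma_{ij}$ with $i,j\ge1$ vanish. With $f_a=P_a/P$ this gives
\[
M_{ab}=f_a(\infty)f_b(0)-f_a(0)f_b(\infty).
\]
The state has $A=m$ and is translation invariant. For $L=2$ it gives equal weight to $(n_0,n_1)=(1,2)$ and $(2,1)$, and for $L=3$, $Q=0$ it has every $n_j=2$. We obtain
\[
\begin{array}{cccl}
(L,Q)&(P_0,P_1,P_2)&\langle Z_0Z_1^\dagger\rangle&\text{condition}\\
(2,0)&(1,z,z)&-1/2&\chi_{01}+\chi_{02}=3\\
(2,1)&(1,1,z)&-1/2&\chi_{02}+\chi_{12}=3\\
(3,0)&(1+2z,3z,2z+z^2)&\omega^2&\chi_{02}=1-\omega^2
\end{array}
\]
so that $\chi_{01}=\chi_{12}=1-\omega$.

Next, $P_0+P_1+P_2=P$ and $P_1+2P_2=(3z\partial_z+Q)P/L$. These imply $M_{01}+2M_{02}+M_{12}=\frac3{2L}\sum_j\Gamma_{0j}$. Hence, for every $L\geq2$ and every $Q$,
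\begin{equation}
\langle Z_0Z_1^\dagger\rangle=1+\frac{3(1-\omega)}{2L}\sum_{j=1}^m\Gamma_{0j}
-\frac32(1-i\sqrt3)\sum_{i,j=0}^m\mu_{0i}\mu_{2j}\Gamma_{ij}.
\label{finite}
\end{equation}
By (\ref{Gamma}) this has the form conjectured in \cite{fm}, with all coefficients explicit. For $P=1+7z+z^2$ and $P=1+16z+10z^2$ it reproduces the formulas given there for $L=3$ and $L=4$.

\subsection{$L\to\infty$}

From (\ref{dmu}) we have $\mu_0=-w_{1/3}/2$ and $\mu_2=w_{2/3}/2$, while $\mu_{00}$ and $\mu_{20}$ tend to $1/2$. Also $\mu_1=(w_{1/3}-w_{2/3})/2$. Put
\[
\Sigma=\frac12\int\frac{1+\lambda c}{x}(dw_{1/3}+dw_{2/3})=\frac14\sum_{\nu=1/3,\,2/3}\big[E_\nu+(1-\lambda^2)K_\nu\big].
\]
Then (\ref{finite}) tends to
\begin{equation}
\frac34\Big(1+\frac i{\sqrt3}\Big)\Sigma+\frac14(1-i\sqrt3)\Big(1+\frac32\iint G\,dw_{1/3}(c)\,dw_{2/3}(c')\Big).
\label{lim}
\end{equation}

We evaluate the double integral for general $\nu'=1-\nu$. Put $\epsilon=2\nu-1=\int c\,dw_\nu$, and take $f=x^2/(2\lambda)$ in (\ref{ibp}). The bracket on the left is $1-cc'-(c'-c)^2-\epsilon(c'-c)$, and the integrand on the right is $\lambda(c'^2-c^2)/(2xx')$. Using (\ref{kap}) we find, with the measure $dw_\nu dw_{1-\nu}$ understood,
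\[
\iint G=\epsilon+\iint\frac{(c'-c)\big(1+\frac32\lambda(c+c')\big)+\epsilon\big(1+\lambda^2+\lambda(c+c')\big)}{xx'} .
\]
Integrating the derivative of $(1+c)^\nu(1-c)^{1-\nu}x$ gives
\[
3\lambda\int\frac{c^2}{x}dw_\nu=\int\frac{\lambda+\epsilon(1+\lambda^2)+(2\lambda\epsilon-1-\lambda^2)c}{x}\,dw_\nu .
\]
We use this, and the same relation with $-\epsilon$, to eliminate $c^2$ and $c'^2$. Together with (\ref{euler}) this gives
\begin{align}
\iint G&=\epsilon+\frac{1-\lambda^2}{4\lambda}\big(K_\nu E_{1-\nu}-E_\nu K_{1-\nu}\big)\nonumber\\
&=\epsilon\big[1-(1-\lambda^2)K_\nu K_{1-\nu}\big].
\end{align}
Setting $\nu=1/3$ and substituting in (\ref{lim}) proves (\ref{nn}).

For $\lambda<1$ a quadratic transformation gives
\begin{equation}
(1-\lambda^2)K_{1/3}K_{2/3}=(1-\lambda^2)^{2/3}F(\tfrac13,\tfrac13;1;\lambda^2)^2 .
\end{equation}
For $\lambda\to0$ the result (\ref{nn}) is
\begin{equation}
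1-\frac29\lambda^2+\frac{-9+i\sqrt3}{162}\lambda^4+O(\lambda^6),
\end{equation}
and for $\lambda\to\infty$ it is
\begin{equation}
\frac13\Big(1+\frac i{\sqrt3}\Big)\lambda^{-1}+\frac1{18}(1-i\sqrt3)\lambda^{-2}+O(\lambda^{-3}).
\end{equation}
All the terms shown agree with the expansions for $L=5$ in \cite{fm}.

\section{Discussion}

Fabricius and McCoy asked which structure of the Ising correlations carries over to the superintegrable chain. Theorem 1 shows that the Pfaffians do. They follow from the two relations (\ref{rel}) without free fermions, and the dependence on $N$, $r$ and $R$ is confined to the weights $\mu_{aj}$ and the constants $\chi_I$.

By Theorem 2 no integral of dimension higher than two is ever needed. The remaining double integrals are single quadratures of products of hypergeometric functions, because
\[
\frac{\partial\kappa}{\partial\lambda}=\frac{1-\lambda^2}{2}\Big(\frac1{x^3x'}-\frac1{xx'^3}\Big).
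\]
Consequently every pair correlation of the infinite chain satisfies a linear differential equation in $\lambda$ with polynomial coefficients, on each side of $\lambda=1$.

Several questions remain. For general $R$ the $\chi_I$ are determined by the finite recursion (\ref{rec}), but we have no closed formula for them, and so no new information on $R\to\infty$. We have not decided whether the $J_{\nu\nu'}$ can be eliminated for $N\geq4$, and Theorem 2 excludes the point $\lambda=1$. Finally, our results concern the state (\ref{state}). In the massless phases near $\lambda=1$ \cite{amp} the true ground state lies outside the sector $V$, and its correlations are not covered.

\end{document}
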